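\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{An elementary proof of orbifold compactness\\ for complete Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newtheoremstyle{break}{12pt}{12pt}{\itshape}{}{\bfseries}{}{\newline}%
{\thmname{#1}\thmnumber{ #2}\thmnote{ \normalfont(#3)}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{break}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
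\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haslhofer and M\"uller that complete gradient Ricci shrinkers with bounded entropy and locally bounded energy subconverge to an orbifold shrinker. The removal of the point singularities is proved in full. It uses no Sobolev inequality, gauge fixing or harmonic coordinates: the orbifold chart is obtained from the exponential map of a generic nearby point. We also give a short proof of their energy estimate in dimension four.
\end{abstract}

\section{Introduction}

A non-collapsed sequence of Riemannian manifolds whose curvature tensors are bounded together with all their derivatives has a smoothly convergent subsequence, by the theory of Cheeger and Gromov. If only the $L^{n/2}$-norm of the curvature is bounded, then curvature can concentrate at points. For Einstein manifolds, Anderson, Bando-Kasue-Nakajima and Tian showed that the limit is nevertheless a smooth orbifold \cite{And89,BKN89,Tia90}.

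This article concerns the same question for \emph{gradient shrinkers}, the complete connected Riemannian manifolds $(M^n,g)$ that carry a function $f$ with
\begin{equation}\label{soliton}
\Rc+\D^2f=\tfrac12g.
\end{equation}
Compact shrinkers were treated by Cao-Sesum, X.~Zhang and Weber \cite{CS07,ZhX06,Web11}, and complete ones by Haslhofer-M\"uller \cite{HM11}. The proof in \cite{HM11} passes from a logarithmic Sobolev inequality to non-collapsing, then through Croke's isoperimetric inequality to a Sobolev inequality, and by Moser iteration to $\eps$-regularity. The hardest part, the analysis of the singular points, is outlined there following \cite{Tia90,BKN89}. One identifies the tangent cones, glues annuli to a $C^0$ chart, improves the curvature decay by Uhlenbeck's method \cite{Uhl82} if $n=4$ and by Sibner's \cite{Sib85} if $n\geq5$, constructs a $C^{1,\alpha}$ chart, and finally bootstraps in harmonic coordinates. Our purpose is to replace this chain of arguments by a much shorter one.

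To state the results, we recall the conventions. The potential $f$ is proper and bounded below \cite[Thm.~1.1]{CZ10}, and we take a minimum point $p$ of $f$ as basepoint. We normalize $f$ by $\int_M(4\pi)^{-n/2}e^{-f}dV=1$, and define the \emph{entropy} by
\[
\mu(g)=\int_M\big(\abs{\D f}^2+R+f-n\big)(4\pi)^{-n/2}e^{-f}dV.
\]
The following are Theorems 1.1 and 1.2 of \cite{HM11}.

\begin{thm}\label{main1}
Let $(M_i^n,g_i,f_i,p_i)$ be normalized gradient shrinkers such that $\mu(g_i)\geq\ul\mu>-\infty$ and
\begin{equation}\label{energy}
\int_{B_D(p_i)}\abs{\Rm_{g_i}}^{n/2}dV_{g_i}\leq E(D)<\infty\qquad\text{for all }i\text{ and }D.
\end{equation}
Then a subsequence has an orbifold gradient shrinker as its pointed orbifold Cheeger-Gromov limit (see Definition \ref{defconv}).
\end{thm}

\begin{thm}\label{main2}
Let $(M^4,g,f,p)$ be a normalized gradient shrinker with $\mu(g)\geq\ul\mu$, with $\chi(M)\leq\ol\chi$, and with $\abs{\D f}\geq c>0$ outside $B_{r_0}(p)$. Then
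\[
\int_M\abs{\Rm}^2e^{-f}dV\leq C(\ul\mu,\ol\chi,c,r_0).
\]
Every sequence of such shrinkers satisfies \eqref{energy}, and hence the conclusion of Theorem \ref{main1}.
\end{thm}

The main idea is to separate geometry from analysis at a singular point $q$. The geometric statement (Proposition \ref{chart}) involves no equation: if the curvature and its derivatives are bounded near $q$, and small punctured balls are connected and have volume $O(s^n)$, then $q$ is an orbifold point. Indeed, Liouville's theorem on the geodesic flow shows that only finitely many short geodesics from a generic point $x$ run into $q$. The metric $\exp_x^*g$ extends across the missing rays, and $\exp_x$ becomes the orbifold chart. We use this statement twice. Applied to the flat blow-ups at $q$, it reduces the required curvature bounds to a fact about harmonic functions on a punctured Euclidean ball (Proposition \ref{bounded}). Applied to the limit itself, it then finishes the proof.

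\begin{rem}
Beyond textbook Riemannian geometry and linear elliptic theory, we quote the standard soliton identities, the properness of $f$, the inequality $R\geq0$, Shi's derivative estimates and the smooth Cheeger-Gromov theorem. They are stated in Section \ref{SecEst}. No result of \cite{HM11} and no removable singularity theorem for metrics or connections is used.
\end{rem}

The work closest to Proposition \ref{chart} is that of Smith-Yang \cite{SY92}, who remove point singularities by constructing an exponential map centered at the singular point itself. Pulling back by the exponential map to find a local quotient structure is familiar from Fukaya \cite{Fuk88}, and the Liouville measure is used on singular spaces by Bamler \cite[Sec.~7]{Bam17}. The weighted blow-up in Proposition \ref{bounded} is a standard device from gluing theory, see e.g.\ \cite{PR00}. The Bianchi identity enters it for $n=4$, where it does the job of the improved Kato inequalities in \cite{BKN89,BY23}. The auxiliary lemmas are variants of known arguments and are credited where they appear.

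There are other approaches, which reach further but rest on deeper theory. A conformal change due to Z.~Zhang \cite{ZhZ10} makes the Ricci curvature locally bounded, so that the results of Anderson \cite{And90} and Cheeger-Naber \cite{CN15} apply. This gives a structure theory without energy bounds \cite{LLW21}, and shows that \eqref{energy} is automatic for $n=4$ \cite{HM15}; we do not reprove these results. For recent removability theorems for Einstein metrics based on RCD spaces, see Antonelli-Sz\'ekelyhidi \cite{AS26}.

Section \ref{SecEst} collects the estimates for shrinkers, with proofs in Appendix \ref{App}. Theorem \ref{main1} is proved in Section \ref{SecConv}. The estimate of Theorem \ref{main2} is proved in Section \ref{SecGB}, using Section \ref{SecEst} only.

\section{Some estimates for gradient shrinkers}\label{SecEst}

We assume $n\geq2$, since the only shrinker of dimension one is the Gaussian line. Write $\Delta_f=\Delta-\D_{\D f}$, and let $*$ denote contractions with universal coefficients. Equation \eqref{soliton} has the following standard consequences (see e.g.\ \cite{MW15}):
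\begin{gather}
R+\Delta f=\tfrac n2,\qquad \D R=2\Rc(\D f),\qquad R_{ikj\ell}\D_\ell f=\D_kR_{ij}-\D_iR_{kj},\label{first}\\
\Delta_fR=R-2\abs{\Rc}^2,\quad \Delta_f\Rc=\Rc+\Rm*\Rc,\quad \Delta_f\Rm=\Rm+\Rm*\Rm.\label{second}
\end{gather}
By \eqref{soliton} and the last identity in \eqref{first}, every tensor $T$ satisfies $\Delta_f\D T-\D\Delta_fT=\frac12\D T+\Rm*\D T+\D\Rm*T$. Hence
\begin{equation}\label{higher}
\Delta_f\D^k\Rm=\big(1+\tfrac k2\big)\D^k\Rm+\sum_{j=0}^k\D^j\Rm*\D^{k-j}\Rm.
\end{equation}
By \eqref{soliton} and \eqref{first}, the function
\[
F:=R+\abs{\D f}^2
\]
differs from $f$ by a constant. In particular, its sublevel sets are compact. Every complete shrinker has $R\geq0$ \cite{Che09,ZhH09}, so $\abs{\D F}^2\leq F$. Moreover $F(p)=R(p)\leq n/2$, because $\Delta f(p)\geq0$. Thus
\begin{equation}\label{Fbound}
0\leq R,\,\abs{\D f}^2\leq F\leq\tfrac14\big(d(p,\cdot)+\sqrt{2n}\big)^2.
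\end{equation}

In the next three lemmas, $(M^n,g,f,p)$ is a normalized shrinker with $\mu(g)\geq\ul\mu$, and $D\geq1$. In polar coordinates about a point we write $dV=J(t,\theta)\,dt\,d\theta$, with $J=0$ from the cut locus on.

\begin{lemma}[Volume]\label{volume}
We have $f=F+\mu(g)$, $\mu(g)\leq C(n)$, and $\int_M(1+F)^Ne^{-F}dV\leq C(n,N)$ for every $N\geq0$. Moreover, there is $C=C(n,\ul\mu,D)$ such that about every $x\in B_D(p)$, for $0<s\leq t\leq10D$,
\begin{equation}\label{vol}
\frac{J(t,\theta)}{t^{n-1}}\leq C\,\frac{J(s,\theta)}{s^{n-1}},\qquad C^{-1}s^n\leq\Vol B_s(x)\leq Cs^n.
\end{equation}
\end{lemma}

\begin{lemma}[Detours]\label{detour}
There is $b=b(n,\ul\mu,D)>0$ such that for $q\in B_D(p)$ and $s\leq1$, any two points of $\{s<d(q,\cdot)<4s\}$ are joined by a curve of length at most $9s$ that avoids $B_{bs}(q)$.
\end{lemma}

\begin{lemma}[Ricci curvature as a weight]\label{hardy}
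If $t\geq1$ and $\varphi$ is a Lipschitz function supported in $\{F\leq t\}$, then
\[
\int_M\abs{\Rc}^2\varphi^2\,dV\leq8t^2\int_M\big(\abs{\D\varphi}^2+\varphi^2\big)dV.
\]
\end{lemma}

The non-collapsing in Lemma \ref{volume} is obtained in \cite{HM11,LLW21} from the logarithmic Sobolev inequality of Carrillo-Ni \cite{CN09}. We use only the Riccati inequality, in the manner of Morgan \cite{Mor05} and Wei-Wylie \cite{WW09}. Lemma \ref{detour} follows Abresch-Gromoll and Anderson-Cheeger \cite{AG90,AC91}; for shrinkers, compare \cite[Sec.~3]{HM11} and \cite[Lemma 3.1]{BY23}. Lemma \ref{hardy} is a local form of an estimate of Munteanu-Sesum \cite{MS13}.

Finally, we record two standard tools for regions of bounded curvature.

\paragraph{Interior estimates.} Suppose that \eqref{soliton} holds on a relatively compact ball $B_s(x)$, $s\leq1$, on which $\abs{\Rm}\leq s^{-2}$ and $\abs{\D f}\leq a$. Then
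\begin{equation}\label{shi}
\abs{\D^k\Rm}\leq C(n,a,k)\,s^{-2-k}\quad\text{on }B_{s/2}(x).
\end{equation}
This is Shi's local estimate (\cite{Shi89}, \cite[Sec.~13]{Ham95b}) for the self-similar Ricci flow generated by $\D f$, taken on a time interval $[-c(a)s^2,0]$ so short that flow lines starting in $B_{3s/4}(x)$ stay in $B_s(x)$. Thus, after scaling to $s=1$ and pulling back by $\exp_x$, the coefficients of $\Delta_f$ have uniform $C^k$ bounds on a ball of definite size. Linear elliptic theory then gives, for every tensor $T$,
\begin{equation}\label{linear}
s\abs{\D T}(x)\leq C\sup_{B_s(x)}\big(\abs T+s^2\abs{\Delta_fT}\big),
\end{equation}
together with the corresponding H\"older bound for $\D T$.

\paragraph{The local Cheeger-Gromov theorem.} Let proper length spaces $X_i$ converge to $X$ in the pointed Gromov-Hausdorff sense, and let $\Omega\subset X$ be open. Suppose that for every $x\in\Omega$ there are $s>0$ and $x_i\to x$ such that, for large $i$, the $B_s(x_i)$ are Riemannian $n$-manifolds with a uniform positive lower volume bound and uniform bounds for each $\abs{\D^k\Rm}$. Then $\Omega$ is a Riemannian $n$-manifold. Along a subsequence, the Gromov-Hausdorff approximations can be chosen to restrict to smooth embeddings $\phi_i$ of an exhaustion of $\Omega$, with $\phi_i^*g_i\to g$ in $C^\infty_{\mathrm{loc}}(\Omega)$. See \cite{CGT82,Ham95a}, and \cite[Secs.~6, 7]{LLW21} for a detailed account of the patching. Here and below, when an open subset of a length space is called a Riemannian manifold, the two distances are understood to agree locally.

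\section{Proof of orbifold convergence}\label{SecConv}

The proof of Theorem \ref{main1} has three parts. We first construct a limit that is smooth outside a locally finite set. Then we prove the geometric criterion for orbifold points, and finally we verify its curvature hypothesis. The notion of convergence is that of \cite{HM11}.

\begin{defn}[Orbifold shrinkers and convergence]\label{defconv}
An orbifold gradient shrinker is a complete metric space $X$ that carries a smooth solution $(g,f)$ of \eqref{soliton} outside a locally finite set $S$, with the following property. Each $q\in S$ has a neighborhood $U\cong B_s(0)/\Gamma$, with $B_s(0)\subset\RR^n$ and $\Gamma\subset\mathrm O(n)$ finite, such that the projection $\pi:B_s(0)\setminus\{0\}\to U\setminus\{q\}$ is a smooth covering and $(\pi^*g,\pi^*f)$ extends to a smooth solution of \eqref{soliton} on $B_s(0)$.

Shrinkers $(M_i,g_i,f_i,p_i)$ converge to $(X,g,f,p)$ in the pointed orbifold Cheeger-Gromov sense if they converge in the pointed Gromov-Hausdorff sense, through approximations that restrict to smooth embeddings $\phi_i$ of an open exhaustion of $X\setminus S$ with $(\phi_i^*g_i,\phi_i^*f_i)\to(g,f)$ in $C^\infty_{\mathrm{loc}}(X\setminus S)$.
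\end{defn}

The usual point-picking argument gives all the $\eps$-regularity that we need.

\begin{lemma}[$\eps$-regularity]\label{epsreg}
For $0<\delta\leq1$ and $D\geq1$ there is $\eps(\delta,D)>0$, depending also on $n$ and $\ul\mu$, such that in a shrinker with $\mu(g)\geq\ul\mu$, for $B_s(x)\subset B_D(p)$ and $s\leq1$,
\[
\int_{B_s(x)}\abs{\Rm}^{n/2}dV<\eps(\delta,D)\quad\Longrightarrow\quad\abs{\Rm}(x)<\delta s^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose $\abs{\Rm}(x)\geq\delta s^{-2}$. Let $y$ maximize $(s-d(x,y))^2\abs{\Rm}(y)$ on $B_s(x)$, and define $\sigma$ by $4\abs{\Rm}(y)=\delta\sigma^{-2}$. Then $2\sigma\leq s-d(x,y)$, so $\abs{\Rm}\leq4\abs{\Rm}(y)\leq\sigma^{-2}$ on $B_\sigma(y)$. By \eqref{Fbound} and \eqref{shi}, $\abs{\D\Rm}\leq C\sigma^{-3}$ on $B_{\sigma/2}(y)$. Hence $\abs{\Rm}\geq\delta\sigma^{-2}/8$ on $B_{c\delta\sigma}(y)$ for some $c=c(n,D)>0$. By \eqref{vol}, this ball contains energy at least $C^{-1}(c\delta)^n(\delta/8)^{n/2}$.
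\end{proof}

We may take $\eps(\delta,D)$ non-increasing in $D$. Now consider a sequence as in Theorem \ref{main1}. The volume bounds \eqref{vol} control packing numbers, so by Gromov's theorem a subsequence converges to a proper length space $(X,p)$. They also show that $X$ is not a point. By \eqref{energy}, we may assume that the measures $\abs{\Rm_{g_i}}^{n/2}dV_{g_i}$ converge weakly to a locally finite measure $\nu$ on $X$. With $D_x=d(p,x)+2$, the set
\[
S=\{x\in X:\nu(\{x\})\geq\eps(1,D_x)\}
\]
is locally finite. If $x\notin S$, then $\nu(\ol B_{3s}(x))<\eps(1,D_x)$ for some $s<\frac13$. For $x_i\to x$ and large $i$, Lemma \ref{epsreg} then gives $\abs{\Rm_{g_i}}\leq s^{-2}$ on $B_s(x_i)$. By \eqref{shi}, \eqref{vol} and the local Cheeger-Gromov theorem, a subsequence converges smoothly on $X\setminus S$. The potentials are locally bounded in $C^1$ by \eqref{Fbound} and Lemma \ref{volume}, and their higher derivatives are controlled by \eqref{soliton}. So they subconverge as well, and we obtain a solution $(g,f)$ of \eqref{soliton} on $X\setminus S$, with $f$ and $\abs{\D f}$ bounded on bounded sets.

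It remains to show that the points of $S$ are orbifold points. If $n\leq3$, then $\abs{\Rm}\leq C\abs{\Rc}$, so Lemma \ref{hardy} gives uniform local $L^2$ bounds for $\Rm_{g_i}$. As $n/2<2$, H\"older's inequality and \eqref{vol} show that $\nu$ has no atoms, and $S$ is empty.

\medskip
\emph{For the rest of the proof of Theorem \ref{main1}, let $n\geq4$ and fix $q\in S$.}
\medskip

Write $r=d(q,\cdot)$ and $B^*_s=\{0<r<s\}$. Since $\nu(B_s^*)\to0$ as $s\to0$, Lemma \ref{epsreg}, applied to balls of radius $r/2$, yields
\begin{equation}\label{littleo}
\abs{\Rm}=o(r^{-2})\quad\text{as }r\to0.
\end{equation}
Moreover, \eqref{vol} and Lemma \ref{detour} pass to the limit. Thus there are $C,b>0$ such that, for all small $s$,
\begin{itemize}
\item[(V)] $\Vol B_s^*\leq Cs^n$;
\item[(D)] any two points of $\{s<r<4s\}$ are joined by a curve of length at most $9s$ in $\{r\geq bs\}$.
\end{itemize}
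Note that (D) makes every $B_s^*$ connected: move two given points along shortest paths to $q$ until they have the same, very small, distance from $q$, and then take a detour.

\begin{prop}[Orbifold chart]\label{chart}
Let $q$ be a point of a proper length space $X$. Suppose that, for all small $s$, the punctured ball $B_s^*$ is a nonempty connected Riemannian manifold of dimension $n\geq3$ that satisfies \textup{(V)}, and that each $\abs{\D^k\Rm}$ is bounded near $q$. Then there are $s>0$, a smooth metric $\hat g$ on $B_s(0)\subset\RR^n$ in normal coordinates, and a Riemannian covering
\[
\pi:(B_s(0)\setminus\{0\},\hat g)\to B_s^*,\qquad r(\pi(z))=\abs z,
\]
whose fibers are the orbits of a finite group $\Gamma\subset\mathrm O(n)$.
\end{prop}

\begin{proof}
We begin with an extension principle. Let $B\subset\RR^n$ be an open ball and $L\subset B$ a relatively closed finite union of segments or points. Since $n\geq3$, the segment between almost any two points of $B$ misses $L$. So a locally $\Lambda$-Lipschitz map from $B\setminus L$ to a complete space extends to a $\Lambda$-Lipschitz map on $B$. Applying this to derivatives, we see that a function on $B\setminus L$ with bounded derivatives of every order extends smoothly. In particular, let $B$ carry a smooth metric, and let $\psi$ be a continuous map from $B$ to a Riemannian $n$-manifold that is a local isometry off $L$. Then $\psi$ is a local isometry everywhere. Indeed, in charts $\partial\psi$ is locally bounded, and $\partial^2\psi$ is a smooth function of the point, $\psi$ and $\partial\psi$, by the transformation law for Christoffel symbols.

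After rescaling, the hypotheses hold for $s\leq10$, and the sectional curvatures on $B_{10}^*$ are at most $\frac1{100}$ in absolute value. A unit speed geodesic from $x\in B_1^*$ exists on $[0,2)$ unless it runs into $q$. Let $U_x\subset\{v\in T_xX:\abs v<2\}$ be the open star-shaped set on which $\exp_x$ is defined. By Rauch's theorem,
\begin{equation}\label{rauch}
\tfrac12\abs w\leq\abs{(d\exp_x)_vw}\leq2\abs w\qquad\text{for }v\in U_x.
\end{equation}

\emph{Step 1 (Choice of the center).} Let $Z_x(\eps)=\{v\in U_x:\exp_xv\in B_\eps^*\}$. Where it is defined, the time-one map of the geodesic flow is injective and preserves the Liouville measure. It sends $\bigcup_{x\in B_1^*}Z_x(\eps)$ into the set of vectors of length less than $2$ based in $B_\eps^*$. So the Lebesgue measures $\abs{Z_x(\eps)}$ satisfy
\[
\int_{B_1^*}\abs{Z_x(\eps)}\,dV(x)\leq C\Vol B_\eps^*\leq C\eps^n.
\]
By Fatou's lemma, we can fix $x\in B_1^*$ with
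\begin{equation}\label{generic}
\liminf_{\eps\to0}\eps^{-n}\abs{Z_x(\eps)}<\infty.
\end{equation}
We identify $T_xX$ with $\RR^n$ and put $B=\{\abs v<2\}$.

\medskip
\emph{Step 2 (Finitely many rays are missing).} Call a unit vector $\theta$ \emph{bad} if the geodesic $\gamma_\theta(t)=\exp_x(t\theta)$ runs into $q$ before time $2$. Let $\eps<r(x)/2$, let $\theta$ be bad, and let $\theta'$ make an angle less than $\eps/10$ with $\theta$. We claim that $\gamma_{\theta'}$ enters $B_{\eps/2}(q)$ before time $2$. If not, consider the geodesics whose directions lie on the arc from $\theta'$ to $\theta$. As long as they all exist, they stay within $4\eps/10$ of $\gamma_{\theta'}$ by \eqref{rauch}, and hence at distance at least $\eps/10$ from $q$. So they all exist on $[0,2)$, although $\theta$ is bad. This proves the claim.

Each such $\gamma_{\theta'}$ therefore spends time at least $\eps/2$ in $B_\eps^*$, at parameters $t\geq r(x)/2$. Thus the directions near $\theta$ contribute at least $c\eps^n$ to $\abs{Z_x(\eps)}$, where $c=c(n,r(x))>0$. For any finite collection of bad directions, these contributions are disjoint when $\eps$ is small. By \eqref{generic}, there are only finitely many bad directions. Hence $U_x=B\setminus L$, where $L$ is a finite union of radial segments.

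\medskip
\emph{Step 3 (The metric extends).} The coefficients of $\hat g=\exp_x^*g$ have bounded derivatives of every order on $U_x$. This is the usual estimate in normal coordinates \cite{Eic91,Ham95a}; we recall the proof, to show that a star-shaped domain suffices. In a radially parallel orthonormal frame, let $\omega$ be the coframe, $\alpha$ the connection form, and $\mathsf R_k$ the array of components of $\D^k\Rm$. For $v\in U_x$ and $w\in\RR^n$, the structure equations say that $P(t)=t\,\omega_{tv}(w)$ and $Q(t)=t\,\alpha_{tv}(w)$ solve the linear system
\[
P'=w+Qv,\qquad Q'=\mathsf R_0(tv)(v,P),\qquad P(0)=0,\quad Q(0)=0
\]
on $[0,1]$. Moreover, each $\mathsf R_k$ is bounded, and $d\mathsf R_k=\mathsf R_{k+1}*\omega+\mathsf R_k*\alpha$. If all $\mathsf R_k$ are bounded in $C^m$, then differentiating the system in $v$ and using Gronwall's inequality bounds $\omega$ and $\alpha$ in $C^m$. In turn, all $\mathsf R_k$ are then bounded in $C^{m+1}$. The estimate for $\hat g=\sum_i\omega^i\otimes\omega^i$ follows by induction.

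By the extension principle and \eqref{rauch}, $\hat g$ extends to a smooth metric on $B$, and $\exp_x$ extends to a map $\pi:B\to X$ that is $2$-Lipschitz for the Euclidean distance. Outside $K=\pi^{-1}(q)$, the map $\pi$ is a local isometry for $\hat g$. The set $K$ is nonempty, since there is a shortest path from $x$ to $q$. It is finite by \eqref{generic}, since its $\eps/2$-neighborhood in $B$ lies in $Z_x(\eps)\cup L$.

\medskip
\emph{Step 4 (The covering).} Fix $v_0\in K$ and let $\hat r$ be the $\hat g$-distance from $v_0$. Choose $s$ such that $\{\hat r<3s\}$ is a normal ball containing no other point of $K$. We claim that $r\circ\pi=\hat r$ on $\{\hat r<s\}$. Projecting radial geodesics gives $r\circ\pi\leq\hat r$. Conversely, let $0<\hat r(v)<s$, take a shortest path from $\pi(v)$ to $q$, and consider the $\hat g$-geodesic from $v$ with the corresponding initial vector and the same length $r(\pi(v))<s$. It stays in $\{\hat r<2s\}$ and projects to the given path until it meets $K$. So it meets $K$ exactly at its endpoint, which must be $v_0$. This gives $\hat r(v)\leq r(\pi(v))$.

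It follows that $\pi:\{0<\hat r<s\}\to B_s^*$ is a proper local isometry to a connected manifold, and thus a finite covering. Its domain is simply connected, so the fibers are the orbits of the deck group $\Gamma$. Deck transformations preserve $\hat r$. Hence they extend continuously to $v_0$, and by the extension principle they are isometries there too. In normal coordinates at $v_0$, they are orthogonal linear maps.
\end{proof}

We return to the limit of the shrinkers and the point $q\in S$.

\begin{prop}[Curvature bounds]\label{bounded}
For every $k\geq0$, $\abs{\D^k\Rm}$ is bounded near $q$.
\end{prop}

\begin{proof}
\emph{Step 1 (Blow-ups).} Let $\lambda_j\to0$. The packing and volume bounds that $X$ inherits from \eqref{vol} are scale invariant. So a subsequence of $(X,\lambda_j^{-1}d,q)$ converges to an unbounded proper length space $(Y,o)$. By \eqref{littleo}, \eqref{shi} and the local Cheeger-Gromov theorem, we may assume that the convergence is smooth away from $o$, and $Y\setminus\{o\}$ is flat. Properties (V) and (D) pass to $Y$. Thus Proposition \ref{chart} applies, and a punctured ball about $o$ is isometrically covered by a punctured \emph{Euclidean} ball.

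\medskip
\emph{Step 2 (Improving a growth rate).} Put $T_k=(\Rm,\D\Rm,\dots,\D^k\Rm)$. Let $\beta=2$ if $k=0$, and $\beta=\frac74$ if $k\geq1$. We claim that, as $r\to0$,
\begin{equation}\label{improve}
\abs{T_k}=o(r^{-\beta})\ \text{ and }\ \abs{\Delta_fT_k}\leq o(r^{-2})\abs{T_k}\quad\Longrightarrow\quad\abs{T_k}=O(r^{-1/2}).
\end{equation}
Fix a small $s>0$. For $\tau>0$, the quotient
\[
\frac{\abs{T_k}}{r^{-1/2}+\tau r^{-\beta}}
\]
tends to zero at $q$, so it attains a maximum on $\{0<r\leq s\}$. If these maxima stay bounded as $\tau\to0$, the claim follows. Otherwise they tend to infinity along some sequence $\tau_j\to0$, and then the maximum points $x_j$ satisfy $\lambda_j:=r(x_j)\to0$. By maximality,
\[
\frac{\abs{T_k}}{\abs{T_k}(x_j)}\leq\max\big\{(r/\lambda_j)^{-1/2},(r/\lambda_j)^{-\beta}\big\}\quad\text{on }B_s^*.
\]
Rescale the metric by $\lambda_j^{-2}$, and multiply each entry of $T_k/\abs{T_k}(x_j)$ by the power of $\lambda_j$ that keeps its norm unchanged. By Step 1 and the interior estimates \eqref{linear}, a subsequence converges in $C^1_{\mathrm{loc}}$ to a tuple of tensors $T$ on $Y\setminus\{o\}$. In the rescaled metrics $\abs{\D f}\leq C\lambda_j$, so the second hypothesis in \eqref{improve} shows that $T$ is weakly harmonic, and hence smooth. With $\rho=d(o,\cdot)$, we have
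\[
\Delta T=0,\qquad\abs T\leq\max\{\rho^{-1/2},\rho^{-\beta}\},\qquad\abs T=1\text{ at some point}.
\]

Lift $T$ to the punctured Euclidean ball of Step 1. Its components are harmonic functions of size $O(\abs z^{-\beta})$, and $\beta\leq2\leq n-2$. By the classical description of isolated singularities of harmonic functions,
\[
T=A\abs z^{2-n}+H,
\]
where $A$ is constant and $H$ is harmonic on the whole ball. If $\beta<n-2$, then $A=0$. The only other case is $n=4$, $k=0$. Here $T$ is a $C^1$ limit of constant multiples of curvature tensors, so it satisfies the second Bianchi identity. The singular part of this identity reads
\[
z_aA_{bcij}+z_bA_{caij}+z_cA_{abij}=0\qquad\text{for all }z.
\]
Taking $z=e_a$ with $a\notin\{b,c\}$ gives $A_{bcij}=0$. Thus $A=0$ in all cases.

So $\abs T^2$ is continuous on $Y$, and it is subharmonic both on $Y\setminus\{o\}$ and in the chart at $o$. It tends to zero at infinity and therefore attains a positive maximum. By the strong maximum principle it is a positive constant, which is impossible because $Y$ is unbounded. This proves \eqref{improve}.

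\medskip
\emph{Step 3 (Induction).} We show that $\abs{T_k}=O(r^{-1/2})$ for all $k$. By \eqref{higher},
\begin{equation}\label{system}
\abs{\Delta_fT_k}\leq C\big(1+\abs{T_{\lfloor k/2\rfloor}}\big)\abs{T_k}.
\end{equation}
For $k=0$, both hypotheses of \eqref{improve} follow from \eqref{littleo}. Now let $k\geq1$ and suppose $\abs{T_{k-1}}=O(r^{-1/2})$. Then $\abs{\Delta_fT_{k-1}}=O(r^{-1})$, and \eqref{linear} on balls of radius $r/2$ gives $\abs{T_k}=O(r^{-3/2})=o(r^{-7/4})$. Since $\lfloor k/2\rfloor\leq k-1$, \eqref{system} also gives $\abs{\Delta_fT_k}\leq Cr^{-1/2}\abs{T_k}$. So \eqref{improve} applies, and the induction is complete.

Finally, let $m(s)=\max_{\{r=s\}}\abs{T_k}$. By (D), any point of $\{r=s\}$ is joined to $\{r=2s\}$ by a curve of length at most $6s$ on which $r\geq\frac23bs$. Integrating $\abs{\D T_k}=O(r^{-1/2})$ along this curve gives $m(s)\leq m(2s)+Cs^{1/2}$. Summing over dyadic scales, we see that $m$ is bounded as $s\to0$.
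\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main1}]
By (V), (D) and Proposition \ref{bounded}, we can apply Proposition \ref{chart} at $q$. It gives an orbifold chart $\pi$ in which $\pi^*g$ extends smoothly. The functions $f$ and $\abs{\D f}$ are bounded near $q$, and so are all higher covariant derivatives of $f$, since $\D^2f=\frac12g-\Rc$. Hence $\pi^*f$ has bounded derivatives of every order near the origin, and it extends smoothly as well. Equation \eqref{soliton} holds at the origin by continuity.
\end{proof}

\section{A Chern-Gauss-Bonnet argument on sublevel sets}\label{SecGB}

As in \cite{HM11}, we average the Chern-Gauss-Bonnet formula over the sets $\Omega_t=\{F\leq t\}$. The difficulty is a boundary term that is cubic in $\D^2f$. We control it by applying Lemma \ref{hardy} to the Ricci curvature itself. The idea of extracting an $\abs{\Rc}^4$ term from the equation for $R$ appears in pointwise form in Munteanu-Wang \cite{MW15}.

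\begin{proof}[Proof of Theorem \ref{main2}]
Constants $C$ may depend on $\ul\mu,\ol\chi,c,r_0$, and we omit $dV$. By \eqref{Fbound}, there is $t_0=t_0(r_0)\geq1$ such that $\abs{\D F}\geq c$ on $\{F\geq t_0\}$. For $s\geq t_0$, the set $\Omega_s$ is thus a compact manifold with (possibly empty) boundary, and the flow of $-\D F/\abs{\D F}^2$ retracts $M$ onto it. Hence $\chi(\Omega_s)=\chi(M)\leq\ol\chi$. The Chern-Gauss-Bonnet formula \cite{Che45} has the form
\[
32\pi^2\chi(\Omega_s)=\int_{\Omega_s}\big(\abs{\Rm}^2-4\abs{\Rc}^2+R^2\big)+\int_{\partial\Omega_s}\big(h*h*h+h*\Rm\big),
\]
where $h$ is the second fundamental form. Put $u=1+\abs{\Rc}$. Then $\abs h\leq\abs{\D^2f}/\abs{\D f}\leq u/\abs{\D F}$, so
\begin{equation}\label{GB}
\int_{\Omega_s}\abs{\Rm}^2\leq C+4\int_{\Omega_s}u^2+C\int_{\partial\Omega_s}\frac{u^3+u\abs{\Rm}}{\abs{\D F}}.
\end{equation}
Fix $t\geq t_0$, let $\eta=\min\{1,(t+1-F)_+\}$, and consider the finite quantities
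\[
I=\int_M\eta^2\abs{\Rm}^2,\qquad Q=\int_M\eta^2u^4,\qquad U=\int_{\Omega_{t+1}}u^2.
\]
Multiply \eqref{GB} by $2(t+1-s)$ and integrate over $s\in[t,t+1]$. The coarea formula and the Cauchy-Schwarz inequality give
\begin{equation}\label{I}
I\leq C+C\int_M\eta\big(u^3+u\abs{\Rm}\big)\leq C+C\sqrt U\big(\sqrt Q+\sqrt I\big).
\end{equation}

To estimate $Q$, pair the equation for $\Rc$ in \eqref{second} with $\eta^2\Rc$ and integrate by parts. Since $\abs{\D\eta}^2\leq\abs{\D f}^2\leq2t$ on $\Omega_{t+1}$, we get
\[
\int_M\eta^2\abs{\D\Rc}^2\leq C\sqrt t\int_M\eta\abs{\Rc}\abs{\D\Rc}+C\int_M\eta^2\abs{\Rm}\abs{\Rc}^2,
\]
and thus $\int_M\eta^2\abs{\D\Rc}^2\leq CtU+C\sqrt{IQ}$ by Young's inequality. Lemma \ref{hardy} with $\varphi=\eta u$ now yields
\[
Q\leq2U+2\int_M\abs{\Rc}^2(\eta u)^2\leq Ct^3U+Ct^2\sqrt{IQ}.
\]
Hence $Q\leq Ct^4(U+I)$. Inserting this in \eqref{I} and absorbing once more, we find $I\leq C+Ct^4U$. Finally, Lemma \ref{hardy} with $\varphi=\min\{1,(t+2-F)_+\}$ gives $U\leq Ct^3\Vol\Omega_{t+2}$. Altogether,
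\[
\int_{\Omega_t}\abs{\Rm}^2\leq C+Ct^7\Vol\Omega_{t+2}\qquad\text{for }t\geq t_0.
\]
Using $\Omega_t\subset\Omega_{t+t_0}$, Fubini's theorem and Lemma \ref{volume}, we conclude that
\begin{align*}
\int_M\abs{\Rm}^2e^{-F}=\int_0^\infty e^{-t}\int_{\Omega_t}\abs{\Rm}^2\,dt
&\leq C+C\int_0^\infty t^7e^{-t}\Vol\Omega_t\,dt\\
&\leq C+C\int_M(1+F)^7e^{-F}\leq C.
\end{align*}
Since $e^{-f}\leq e^{-\ul\mu}e^{-F}$, this is the asserted estimate. By \eqref{Fbound}, it also gives \eqref{energy}.
\end{proof}

\appendix
\section{Proofs of the estimates from Section \ref{SecEst}}\label{App}

\begin{proof}[Proof of Lemma \ref{volume}]
Along a minimizing geodesic from $x$, the function $m=\partial_t\log J$ satisfies the Riccati inequality
\begin{equation}\label{riccati}
m'+\frac{m^2}{n-1}\leq-\Rc(\partial_t,\partial_t)=F''-\tfrac12.
\end{equation}
Hence $(t^2m)'\leq n-1+t^2F''$. If $\abs{\D F}\leq a$ along the geodesic, integration by parts gives $m\leq(n-1)/t+2a$. So $t^{1-n}e^{-2at}J$ is non-increasing, with limit $1$ at $t=0$. In view of \eqref{Fbound}, this proves the first inequality in \eqref{vol} and the upper volume bound, with constants depending only on $n$ and $D$. Integrating the first inequality also gives
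\begin{equation}\label{lower}
s^{-n}\Vol B_s(x)\geq C^{-1}\Vol B_{10D}(x)\geq C^{-1}\Vol B_1(p).
\end{equation}

Now take $x=p$. By \eqref{riccati}, the function $\log(Je^{-F})$ has second derivative at most $-\frac12$. Its first derivative at $t=1$ is at most $C(n)$, and $J(1,\theta)\leq C(n)\int_0^1J(s,\theta)\,ds$, by what we have just shown. Thus
\[
(Je^{-F})(t,\theta)\leq Ce^{Ct-(t-1)^2/4}\int_0^1J(s,\theta)\,ds\qquad\text{for }t\geq1.
\]
Since $F\leq C(1+t)^2$, integration in $t$ and $\theta$ yields
\begin{equation}\label{moments}
\int_M(1+F)^Ne^{-F}dV\leq C(n,N)\Vol B_1(p)\leq C'(n,N).
\end{equation}
In particular, $\abs{\D F}$ and $\Delta_fF=\frac n2-F$ are integrable against the probability measure $(4\pi)^{-n/2}e^{-f}dV$. Integrating by parts with distance cutoffs, we see that $F$ has mean $\frac n2$. The entropy is the mean of $F+f-n=(2F-n)+(f-F)$, so it equals the constant $f-F$. The normalization now reads $\int_Me^{-F}dV=(4\pi)^{n/2}e^{\mu(g)}$. Thus \eqref{moments} with $N=0$ gives $\mu(g)\leq C(n)$ and $\Vol B_1(p)\geq e^{\ul\mu}/C(n)$. Together with \eqref{lower}, this proves the lower volume bound.
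\end{proof}

\begin{proof}[Proof of Lemma \ref{detour}]
Let $x,y$ be the two points, $\ell=d(x,q)$ and $b\leq\frac14$. It suffices to find a minimizing geodesic from $x$ to a point of $B_{s/2}(y)$ that avoids $B_{bs}(q)$, since we can then continue to $y$ inside $B_{s/2}(y)$. Suppose that all these geodesics meet $B_{bs}(q)$, and let $\Theta$ be the set of their initial directions. Each of them meets $B_{bs}(q)$ at a time in $(\ell-bs,\ell+bs)$. During the interval $[\ell-2bs,\ell-bs]\subset[s/2,4s]$, it is therefore minimizing and lies in $B_{4bs}(q)$. By \eqref{vol}, used with $D+4$ in place of $D$,
\begin{align*}
C^{-1}s^n\leq\Vol B_{s/2}(y)&\leq\int_\Theta\int_{\ell-bs}^{9s}J\,dt\,d\theta\leq\frac Cb\int_\Theta\int_{\ell-2bs}^{\ell-bs}J\,dt\,d\theta\\
&\leq\frac Cb\Vol B_{4bs}(q)\leq Cb^{n-1}s^n.
\end{align*}
This is false for small $b=b(n,\ul\mu,D)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
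Multiply $2\abs{\Rc}^2=R-\Delta R+\langle\D f,\D R\rangle$ by $\varphi^2$ and integrate by parts. On the support of $\varphi$ we have $R,\abs{\D f}^2\leq t$ and $\abs{\D R}\leq2\sqrt t\,\abs{\Rc}$. Hence
\begin{align*}
2\int_M\abs{\Rc}^2\varphi^2\,dV&\leq\int_M\big(t\varphi^2+4\sqrt t\,\abs{\Rc}\abs\varphi\abs{\D\varphi}+2t\abs{\Rc}\varphi^2\big)dV\\
&\leq\int_M\big(\abs{\Rc}^2\varphi^2+8t\abs{\D\varphi}^2+(t+2t^2)\varphi^2\big)dV,
\end{align*}
and we absorb the first term.
\end{proof}

\end{document}
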